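\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Merging time of two and three vortices in a random flow:\\
Consequences for two-dimensional decaying turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the merging time scales for two and three point vortices of equal strength, advected by a periodic Ornstein-Uhlenbeck flow that represents the rest of a turbulent fluid. For two like-sign vortices and one of opposite sign, we prove that the time needed to reach a merging distance $r_c\ll1$ is of order $r_c^{-4}$, and that its distribution becomes exponential. The mean-field theory of dipole collisions predicts $r_c^{-2}$. It fails because the energy of a small dipole is almost conserved, so that such dipoles are formed very slowly. For two vortices, we prove the law $r_c^{-6}$, previously obtained by a heuristic argument. Within the usual scaling theory of decaying turbulence, three-body mergings then give a vortex density $n\sim t^{-\xi}$ with $\xi=2/3$, instead of $\xi=1$.
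\end{abstract}
\maketitle

\section{Introduction and background}\label{intro}

After a short transient, an unforced two-dimensional flow at high Reynolds number is dominated by coherent vortices \cite{McW,Tabeling}. Two vortices of the same sign merge when their distance falls below a value $r_c$ comparable to their radius $a$. The vortex density is observed to decay as $n\sim t^{-\xi}$, with $\xi\approx0.70$--$0.75$ in many simulations and experiments \cite{Carnevale,Tabeling}.

The scaling theory of \cite{Carnevale} assumes that the peak vorticity $\omega$ and the energy density $n\omega^2a^4$ are conserved, but it leaves $\xi$ undetermined. Sire and Chavanis \cite{SC} related $\xi$ to the merging time $\tau_m$. Let $R=n^{-1/2}$ be the distance between vortices, and $\tau\sim(\omega na^2)^{-1}$ the time needed to cover it. If $\tau_m\sim\tau(R/a)^{2\alpha}$, the conservation laws give $\tau_m\propto n^{-(1+\alpha)/2}$, and the equation $dn/dt=-n/\tau_m$ yields
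\begin{equation}\label{xi}
\xi=\frac{2}{1+\alpha}.
\end{equation}

In order to find $\alpha$, Refs.~\cite{SC,SCS} follow two or three tagged vortices and replace all the others by a uniform strain with Ornstein-Uhlenbeck statistics. For two vortices, Sire, Chavanis, and Sopik \cite{SCS} obtained $\alpha=3$ from a heuristic argument supported by simulations. For three vortices of circulations $(\gamma,\gamma,-\gamma)$, they concluded that $\alpha=1$ and $\xi=1$, a value also proposed in \cite{Pomeau}. This conclusion rests on simulations and on a mean-field picture, in which a dipole of size $a$ runs into a single vortex within a time of order $\tau$. The dipoles are given the density $n^2a^2$ that they would have in an uncorrelated gas. A different theory, based on a self-similar population of vortex sizes, predicts $\xi=2/3$ \cite{Dritschel}.

The mean-field picture requires that dipoles be replaced as fast as they are consumed. However, in the isolated three-vortex problem, a dipole leaves a collision with the size that it had on arrival \cite{Aref,Lydon,Anurag}. Small dipoles must therefore be produced by the background. (The need for a fourth body has also been argued for vortex annihilation in superfluids \cite{Groszek}.) Now, such a dipole covers a distance $R^2/a\gg R$ in the time $\tau$, while a uniform strain describes the background only over distances below $R$. We thus keep the temporal statistics of \cite{SC,SCS}, but give the background a spatial structure on the scale $R$.

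Lengths and times are measured in units of $R$ and $\tau$, and we write $\epsilon=r_c/R$. The vortices move in a periodic square of side $2\pi$, with the Hamiltonian
\begin{equation}
H=\sum_{i<j}\gamma_i\gamma_j\,G({\bf r}_i-{\bf r}_j),
\end{equation}
where $G$ is the periodic Green function, normalized so that $G({\bf r})+\ln r$ is bounded. We set $\nabla^\perp=(-\partial_y,\partial_x)$, ${\bf K}=-\nabla^\perp G$, and ${\bf u}_k=-\nabla^\perp\psi_k$. The equations of motion are
\begin{equation}\label{model}
\frac{d{\bf r}_i}{dt}=\sum_{j\ne i}\gamma_j{\bf K}({\bf r}_i-{\bf r}_j)+\sum_{k\ge1}\eta_k{\bf u}_k({\bf r}_i),
\qquad d\eta_k=-\eta_k\,dt+\sqrt2\,dB_k,
\end{equation}
with independent Brownian motions $B_k$. The stream functions $\psi_k$ are finitely many nonzero multiples of $\cos({\bf q}\cdot{\bf r})$ and $\sin({\bf q}\cdot{\bf r})$, with integer vectors ${\bf q}\neq0$. Their amplitudes are arbitrary, and we only ask that all the modes with $|q_x|,|q_y|\le3$ be present. Near any point, the background reduces to a translation, a rotation, and a random strain.

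The equilibrium state has uniform positions and standard Gaussian $\eta_k$. Let $T$ be the first time at which $r_{12}<\epsilon$. We define $\tau_m$ by $\mathbb E\,e^{-T/\tau_m}=1/2$ for equilibrium initial data, so that $\tau_m$ is the mean of $T$ whenever $T$ is exponentially distributed. Our result is the following.

\medskip
\noindent{\bf Theorem.} {\it Let $\alpha=3$ for two vortices of circulations $(1,1)$, and $\alpha=2$ for three vortices of circulations $(1,1,-1)$. There are constants $c,C>0$, depending only on the $\psi_k$, such that for all small $\epsilon$,
\begin{equation}\label{main}
c\,\epsilon^{-2\alpha}\le\tau_m\le C\,\epsilon^{-2\alpha}.
\end{equation}
For equilibrium initial data and all $t>0$,
\begin{equation}\label{early}
{\rm Prob}(T\le t)\le C\,(\epsilon^2+\epsilon^{2\alpha}t).
\end{equation}
For any fixed initial distribution having a density, $T/\tau_m$ converges in law to an exponential variable of mean one as $\epsilon\to0$.}
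\medskip

Three-body mergings are thus slower than the mean-field estimate by a factor $(R/a)^2$. Earlier rigorous work on point vortices, with or without noise, established that exact collisions have probability zero \cite{DP,FGP}, but did not address the time scale of a first close encounter.

In Section \ref{ineq}, we derive two inequalities that bound the merging time from either side. They are modeled on the Dirichlet and Thomson principles for irreversible processes \cite{GL,LMS,Ramil} and on the resolvent approach to metastability \cite{LMaS}, and the second one uses the commutator idea of hypocoercivity \cite{Villani}. We apply them to two vortices in Section \ref{two}. Section \ref{three} contains the main part of this work, the three-body law, and its consequence for $\xi$.

\section{Two inequalities for the merging time}\label{ineq}

The generator of Eq.~(\ref{model}) is $L=A+S$, where
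\begin{equation}
A=A_0+\sum_k\eta_kV_k,\qquad V_k=\sum_i{\bf u}_k({\bf r}_i)\cdot\nabla_i,\qquad
S=\sum_k(\partial_{\eta_k}^2-\eta_k\partial_{\eta_k}),
\end{equation}
and $A_0$ is the derivative along the free vortex motion. Brackets $\langle\cdot\rangle$ denote the equilibrium average, $\|\cdot\|$ the associated $L^2$ norm, and a bar the average over $\eta$ alone. The fields $A_0$ and $V_k$ are divergence free, so that the adjoint of $L$ is $L^*=S-A$. We shall use the following \emph{spanning property} (Appendix \ref{appA}): a combination of the ${\bf u}_k$ can be given arbitrary values at three distinct points, together with an arbitrary traceless gradient at one of them.

For $\lambda>0$, we consider the function of the initial state
\begin{equation}
w=1-\mathbb E\,e^{-\lambda T}.
\end{equation}
It lies between 0 and 1, and vanishes for $r_{12}<\epsilon$. A \emph{test function} is a polynomial in $\eta$ whose coefficients are smooth functions of the positions, and vanish when some $r_{ij}$ is small enough. We prove in Appendix \ref{appA} that
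\begin{align}
\|w-\bar w\|^2&\le\lambda\langle1-w\rangle,\label{w1}\\
\langle w\,L^*\phi\rangle&=\lambda\langle(w-1)\phi\rangle,\label{w2}\\
|\langle w\,L^*g\rangle|&\le C\sqrt\lambda\,\max_{k\ge0}\sup|g_k|.\label{w3}
\end{align}
Here $\phi$ is any test function supported in $r_{12}>\epsilon$. In the last line, $\lambda\le1$ and $g=g_0+\sum_k\eta_kg_k$ is any test function of degree one. Throughout, $C$ and the constants implied by $O(\cdot)$ are independent of $\epsilon$ and $\lambda$.

We call $f$ a \emph{barrier} if $\phi=1-f$ is allowed in Eq.~(\ref{w2}). That equation and Eq.~(\ref{w1}) then give
\[
\lambda\langle1-w\rangle=\lambda\langle(1-w)f\rangle+\langle wL^*f\rangle
\le\lambda\langle|f|\rangle+\langle|\overline{L^*f}|\rangle+\sqrt{\lambda\langle1-w\rangle}\,\|L^*f\|.
\]
Using $xy\le(x^2+y^2)/2$ in the last term, we obtain our first inequality,
\begin{equation}\label{barrier}
\langle1-w\rangle\le2\langle|f|\rangle+\frac{{\cal C}(f)}{\lambda},\qquad
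{\cal C}(f)=2\langle|\overline{L^*f}|\rangle+\|L^*f\|^2 .
\end{equation}
The cost ${\cal C}(f)$ of a barrier thus bounds the merging rate from above.

For the opposite bound, we separate $L^*g$ into its average over $\eta$, which is $-A_0g_0-\sum_kV_kg_k$, and its fluctuation. The contribution of the fluctuation to Eq.~(\ref{w3}) is controlled by Eq.~(\ref{w1}). This gives our second inequality,
\begin{equation}\label{flow}
\Big|\Big\langle w\Big(A_0g_0+\sum_kV_kg_k\Big)\Big\rangle\Big|\le C\sqrt\lambda\;{\cal N}(g),
\end{equation}
where
\begin{equation}
{\cal N}(g)=\max_{k\ge0}\sup|g_k|+\sum_{k\ge1}\Big(\|V_kg_0\|+\|A_0g_k\|+\sum_{l\ge1}\|V_lg_k\|\Big).
\end{equation}
The factor multiplying $w$ in Eq.~(\ref{flow}) is the divergence of the current $g_0A_0+\sum_kg_kV_k$ in configuration space. Any such current joining well separated vortices to the merging region therefore bounds the rate from below.

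We show in Appendix \ref{appB} that the theorem follows from two estimates:
\begin{align}
\langle1-w\rangle&\le C(\epsilon^2+\epsilon^{2\alpha}/\lambda)&&\text{for all }\lambda>0,\label{goal1}\\
\langle wP_0\rangle&\le1/3&&\text{for }\lambda=\lambda_0\,\epsilon^{2\alpha}.\label{goal2}
\end{align}
The probability density $P_0$ is bounded, and neither $P_0$ nor the constant $\lambda_0>0$ depends on $\epsilon$. The next two sections establish these estimates.

\section{Theory of two-body merging}\label{two}

We first build a barrier from the energy, in a form that will also serve for three vortices. Let ${\bf X}$ be the center of vorticity. It is the midpoint of a close like-sign pair, and ${\bf X}={\bf r}_1+{\bf r}_2-{\bf r}_3$ for three vortices. We define
\begin{equation}\label{Phi}
\Phi_k=\sum_i\gamma_i\,[\psi_k({\bf r}_i)-\psi_k({\bf X})].
\end{equation}
These functions obey two exact identities,
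\begin{equation}\label{ident}
A_0\Phi_k=-V_kH,\qquad V_k\Phi_k=0 .
\end{equation}
The first follows from $\gamma_iA_0{\bf r}_i=-\nabla_i^\perp H$ and $A_0{\bf X}=0$. For the second, we have $V_k\Phi_k=\sum_i\gamma_i{\bf u}_k({\bf r}_i)\cdot[\nabla\psi_k({\bf r}_i)-\nabla\psi_k({\bf X})]$, and ${\bf u}_k$ is everywhere orthogonal to the wave vector of $\psi_k$. Moreover, $V_kH$ is bounded, because $V_k({\bf r}_i-{\bf r}_j)=O(r_{ij})$ and $\nabla G=O(1/r)$.

Let $\chi$ be a smooth step between 0 and 1, of unit width and fixed shape. We evaluate $\chi$ and its derivatives at $H$, and set
\begin{equation}\label{fH}
f=\chi+\chi'\sum_k\eta_k\Phi_k+\frac12\chi''\sum_k\Phi_k^2 .
\end{equation}
Using $A_0H=0$ and Eq.~(\ref{ident}), we find
\begin{equation}\label{LfH}
L^*f=-\chi'\sum_k\eta_k\Phi_k-\frac12\sum_{k,l}\eta_lV_l(\chi''\Phi_k^2)
-\sum_{k,l}(\eta_k\eta_l-\delta_{kl})V_l(\chi'\Phi_k).
\end{equation}
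Every term has zero average over $\eta$. Hence, if $\Phi_k$ and $V_l\Phi_k$ are bounded by $\varphi\le1$ in the layer where $\chi$ varies,
\begin{equation}\label{cost}
{\cal C}(f)\le C\varphi^2\times(\text{volume of the layer}).
\end{equation}
Physically, $H+\sum_k\eta_k\Phi_k$ is the energy in the frame of the center of vorticity, and $\varphi^2$ measures its diffusion coefficient.

For two vortices, let ${\bf r}={\bf r}_1-{\bf r}_2$. At fixed ${\bf X}$, the functions $\Phi_k$ and $V_l\Phi_k$ are smooth, even in ${\bf r}$, and zero at ${\bf r}=0$. They are therefore $O(r^2)$. We place the step at $H=-\ln\epsilon+O(1)$, so that $f=1$ for $r\le2\epsilon$ and $f=0$ for $r\ge C\epsilon$. Then $\langle|f|\rangle=O(\epsilon^2)$ and $\varphi=O(\epsilon^2)$, so that ${\cal C}(f)=O(\epsilon^6)$. This proves Eq.~(\ref{goal1}) with $\alpha=3$.

We now construct a current. We write ${\bf r}=\varrho\,{\bf e}$ with $|{\bf e}|=1$, and note that
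\begin{equation}\label{polar}
V_k{\bf r}=\varrho\int_0^1({\bf e}\cdot\nabla){\bf u}_k({\bf r}_2+t\varrho\,{\bf e})\,dt .
\end{equation}
The components $V_k{\bf r}_2$, $V_k\ln\varrho$, and $V_k{\bf e}$ are thus smooth functions of $({\bf r}_2,\varrho,{\bf e})$ up to $\varrho=0$. By the spanning property, the matrix that they form has full rank at $\varrho=0$. By compactness, it keeps full rank for $\varrho\le2\delta_0$, with some fixed $\delta_0>0$. A smooth right inverse provides coefficients $c_k$, smooth up to $\varrho=0$, such that
\begin{equation}\label{frame}
\sum_kc_kV_k=\varrho\,\partial_\varrho .
\end{equation}

Let $\mu\ge0$ be a smooth bump supported in $(1,2)$. For $2\delta<\delta_0$, we define
\begin{equation}\label{J}
\mu_\delta(\varrho)=\delta^{-2}\mu(\varrho/\delta),\qquad
J(\varrho)=\varrho^{-2}\int_0^\varrho(\mu_{\delta_0}-\mu_\delta)(x)\,x\,dx .
\end{equation}
The function $J$ is supported in $[\delta,2\delta_0]$, and $|J|+\varrho|J'|\le C\varrho^{-2}$. The current $J\varrho\,\partial_\varrho$ has divergence $\mu_{\delta_0}-\mu_\delta$. We take $g_0=0$ and $g_k=c_kJ$. The free motion changes ${\bf r}_2$, $\ln\varrho$, and ${\bf e}$ at rates $O(\varrho^{-2})$, the fastest being the rotation of the pair. Hence $A_0g_k=O(\varrho^{-4})$, and
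\begin{equation}
{\cal N}(g)^2\le C\delta^{-4}+C\int_\delta^\infty\varrho^{-8}\,\varrho\,d\varrho\le C\delta^{-6}.
\end{equation}
For $\delta=\epsilon/2$, the function $w$ vanishes on the support of $\mu_\delta$. Normalizing $\mu$ so that $P_0=\mu_{\delta_0}$ is a probability density, we obtain $\langle wP_0\rangle\le C\sqrt\lambda\,\epsilon^{-3}$ from Eq.~(\ref{flow}). This proves Eq.~(\ref{goal2}), and confirms the two-body exponent of \cite{SCS}.

\section{The slow supply of dipoles in three-body merging}\label{three}

We now take $\gamma_1=\gamma_2=-\gamma_3=1$, and use the relative positions ${\bf y}_i={\bf r}_i-{\bf r}_3$, with ${\bf r}={\bf y}_1-{\bf y}_2$. The free motion obeys
\begin{equation}\label{free}
A_0{\bf y}_1={\bf K}({\bf r})+{\bf K}({\bf y}_2),\qquad
A_0{\bf y}_2=-{\bf K}({\bf r})+{\bf K}({\bf y}_1).
\end{equation}
By the symmetry of the square, we can write for $r<\pi$
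\begin{equation}\label{green}
G({\bf r})={\cal G}(r^2)+G_4({\bf r}),\qquad {\cal G}(x)=-\tfrac12\ln x+G_0+G_2\,x,
\end{equation}
where $G_0,G_2$ are constants and $G_4=O(r^4)$ is smooth. The radial part of $G$ does not contribute to $h({\bf r})={\bf r}\cdot{\bf K}({\bf r})$, which is therefore smooth, even, and $O(r^4)$. For $y_1,y_2<3/2$, Eq.~(\ref{free}) gives
\begin{equation}\label{impulse}
A_0({\bf y}_1\cdot{\bf y}_2)=h({\bf y}_1)+h({\bf y}_2)-h({\bf r}).
\end{equation}
In the plane, $h=0$ and this is the classical conservation of angular impulse \cite{Aref}.

We begin with the upper bound on the rate. Two routes to a merging must be blocked: the formation of a small dipole, and the gradual tightening of the like-sign pair.

For the dipole route, we use the function of Eq.~(\ref{fH}), now called $f_D$. We take $\chi=1$ for $H\le\ln\epsilon+M$ and $\chi=0$ for $H\ge\ln\epsilon+M+1$, where the constant $M$ is fixed below. Since $e^H$ is comparable to $y_1y_2/r$, the support of $f_D$ lies in the region
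\begin{equation}\label{region}
y_1y_2\le C\epsilon\,r .
\end{equation}
As $r\le2\max(y_1,y_2)$, this forces $\min(y_1,y_2)\le C\epsilon$, so that the region has volume $O(\epsilon^2)$. Equation (\ref{Phi}) becomes
\begin{equation}
\Phi_k=\psi_k({\bf r}_3+{\bf y}_1)+\psi_k({\bf r}_3+{\bf y}_2)-\psi_k({\bf r}_3)-\psi_k({\bf r}_3+{\bf y}_1+{\bf y}_2).
\end{equation}
This smooth function vanishes on the two manifolds ${\bf y}_1=0$ and ${\bf y}_2=0$. So does $V_l\Phi_k$, because $V_l$ is tangent to both. These functions are therefore $O(y_1y_2)$, which is $O(\epsilon)$ by Eq.~(\ref{region}). The estimate holds even during a collision in which the dipole exchanges partners. From Eq.~(\ref{cost}),
\begin{equation}\label{costD}
{\cal C}(f_D)=O(\epsilon^4).
\end{equation}
One factor $\epsilon^2$ is the equilibrium weight of small dipoles, as in the mean-field theory. The other is the diffusion coefficient of their energy, which that theory omits.

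For the second route, let ${\bf Y}={\bf y}_2+{\bf r}/2$ be the position of the midpoint of the pair relative to the third vortex. In the plane, the energy and the angular impulse combine into the invariant $r\cos\vartheta$, where $\vartheta$ is the angle between ${\bf y}_1$ and ${\bf y}_2$. Appendix \ref{appC} constructs a periodic version $W$ of $-\ln(r\cos\vartheta)$, defined for small $r$ and $Y>2r$, which satisfies
\begin{equation}\label{W}
W=-\ln r+O(1),\quad A_0W=O(r^2),\quad V_kW=O(1),\quad V_kW+A_0\Phi^{(2)}_k=O(r^2/Y^2).
\end{equation}
Here $\Phi_k^{(2)}=O(r^2)$ is the function of Eq.~(\ref{Phi}) for the pair $(1,2)$ alone. With a new step $\chi$, evaluated at $W$, we set
\begin{equation}
f_P=\chi+\chi'\sum_k\eta_k\Phi_k^{(2)} .
\end{equation}
We place the step so that $f_P=1$ for $r\le2\epsilon$. Then $f_P=0$ for $r\ge\Gamma\epsilon$, with some constant $\Gamma$, and we extend $f_P$ by zero to all configurations with $r>\Gamma\epsilon$. We have
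\begin{equation}
Af_P=\chi'A_0W+\sum_k\eta_k\big[\chi'(V_kW+A_0\Phi_k^{(2)})+\chi''\Phi_k^{(2)}A_0W\big]
+\sum_{k,l}\eta_k\eta_lV_l(\chi'\Phi_k^{(2)}),
\end{equation}
and $Sf_P=-\chi'\sum_k\eta_k\Phi_k^{(2)}$. The only terms that exceed $O(\epsilon^2)$ are linear in $\eta$. In the layer $2\epsilon\le r\le\Gamma\epsilon$, we thus have $\overline{L^*f_P}=O(\epsilon^2)$ and $|L^*f_P|\le C(1+|\eta|^2)\epsilon^2/Y^2$. The cost of $f_P$, integrated over its domain, is at most
\begin{equation}\label{costP}
C\epsilon^4+C\epsilon^2\int_\epsilon^\infty(\epsilon/Y)^4\,Y\,dY=O(\epsilon^4).
\end{equation}

It remains to join the two pieces. The function $f_P$ is undefined only where $r\le\Gamma\epsilon$ and $Y\le2r$. There $e^H\le Cr\le C\Gamma\epsilon$, and we fix $M$ so large that $f_D=1$ in a neighborhood of this set. The formula
\begin{equation}
1-f=(1-f_D)(1-f_P)
\end{equation}
then defines a smooth $f$. On the support of $1-f$, we have $r\ge2\epsilon$ and $y_1y_2\ge c\,\epsilon^2$, so that $f$ is a barrier. The supports of $f_D$ and $f_P$ overlap only where $r\le\Gamma\epsilon$ and Eq.~(\ref{region}) holds. All three distances are then $O(\epsilon)$, so that the overlap has volume $O(\epsilon^4)$. On it, the previous estimates bound $L^*f$ by a fixed polynomial in $|\eta|$. Elsewhere, $f$ coincides locally with $f_D$ or $f_P$. Equations (\ref{costD},\ref{costP}) therefore give ${\cal C}(f)=O(\epsilon^4)$. Since $\langle|f|\rangle=O(\epsilon^2)$, this proves Eq.~(\ref{goal1}) with $\alpha=2$.

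We next show that the rate $\epsilon^4$ is attained. The current will shrink the dipole $(1,3)$, aim it at vortex 2, and let it travel freely to its target. We use the coordinates $({\bf r}_3,{\bf y}_2,{\bf y}_1)$, and write
\begin{equation}
{\bf y}_1=\varrho\,{\bf e},\qquad b={\bf e}\cdot{\bf y}_2,\qquad s={\bf e}^\perp\cdot{\bf y}_2,
\end{equation}
where ${\bf e}^\perp=(-e_y,e_x)$. Thus $b$ is the impact parameter, and $-s$ is the distance left to travel. For $2\varrho\le y_2\le1$, Eq.~(\ref{free}) gives $A_0{\bf y}_1=O(\varrho/y_2^2)$, and Eq.~(\ref{impulse}) gives $A_0(\varrho b)=O(\varrho)$. Consequently,
\begin{equation}\label{rates}
|A_0\ln\varrho|+|A_0{\bf e}|\le\frac{C}{y_2^2},\qquad
|A_0b|\le C\Big(1+\frac{|b|}{y_2^2}\Big),\qquad
A_0s=\frac1\varrho+O\Big(\frac1{y_2}\Big).
\end{equation}
The derivatives of $\ln\varrho$, ${\bf e}$, $b$, and $s$ along the $V_k$ are bounded.

Let $\nu$ and $\zeta$ be smooth nonnegative bumps of unit integral, supported in $(-\frac12,\frac12)$ and $(-\frac12,-\frac14)$ respectively. We write $\nu_\epsilon(b)=\epsilon^{-1}\nu(b/\epsilon)$ and $\zeta_\epsilon(s)=\epsilon^{-1}\zeta(s/\epsilon)$, and define
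\begin{equation}
\Theta(b)=\int_{-\infty}^b(\nu-\nu_\epsilon),\qquad \Sigma(s)=\int_{-\infty}^s(\zeta-\zeta_\epsilon).
\end{equation}
We take $\delta=\theta\epsilon$ in Eq.~(\ref{J}), with $\theta\le1/16$. In the rest of this construction, $C$ is also independent of $\theta$. The three stages connect the densities
\begin{equation}
P_0=\mu_{\delta_0}\,\nu\,\zeta,\qquad P_1=\mu_\delta\,\nu\,\zeta,\qquad
P_2=\mu_\delta\,\nu_\epsilon\,\zeta,\qquad P_3=\mu_\delta\,\nu_\epsilon\,\zeta_\epsilon .
\end{equation}
They have the same average, which we normalize to one through $\mu$. On the support of $P_3$, we have $r\le\epsilon/\sqrt2+2\delta<\epsilon$, and hence $w=0$.

The argument leading to Eq.~(\ref{frame}) applies to ${\bf y}_1$, uniformly for $\frac14\le y_2\le1$, since the velocity at ${\bf r}_2$ can be prescribed independently. After decreasing $\delta_0$ below $1/16$ if necessary, it provides smooth coefficients with $\sum_kc_kV_k=\varrho\,\partial_\varrho$ and $\sum_kc_k'V_k={\bf e}\cdot\nabla_{{\bf y}_2}$. We choose
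\begin{equation}
g_k=c_k\,J\,\nu\,\zeta+c_k'\,\mu_\delta\,\Theta\,\zeta,\qquad
g_0=\varrho\,\mu_\delta\,\nu_\epsilon\,\Sigma .
\end{equation}
Because $b$ and $s$ do not depend on $\varrho$, we obtain exactly
\begin{equation}
\sum_kV_kg_k=(P_0-P_1)+(P_1-P_2).
\end{equation}

On the support of $g_0$, we have $y_2\ge|s|\ge\epsilon/4$, $|b|\le\epsilon/2$, and $\varrho/y_2\le8\theta$. Equation (\ref{rates}) then gives
\begin{equation}
A_0g_0=(P_2-P_3)\,[1+O(\theta)]+\Sigma\,A_0(\varrho\mu_\delta\nu_\epsilon).
\end{equation}
The last term is bounded by $C(\delta\epsilon)^{-1}(\epsilon^{-1}+s^{-2})$. The variables ${\bf y}_1$ and $b$ range over a volume $O(\delta^2\epsilon)$, so that the average of its absolute value is at most
\begin{equation}
C\delta\int_{\epsilon/4}^{1}(\epsilon^{-1}+s^{-2})\,ds\le C\theta .
\end{equation}
The total divergence is thus $P_0-P_3$, up to an error of order $\theta$ in $L^1$.

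Finally, we estimate ${\cal N}(g)$. All the coefficients of $g$ are $O(\delta^{-2})$. On the support of $g_k$, with $k\ge1$, the free motion changes the positions at a rate $O(1/\varrho)$, but it changes $\ln\varrho$, ${\bf e}$, and $b$ only at a rate $O(1)$. In addition, $|\Theta'|\le C/\epsilon\le C/\varrho$ wherever $\mu_\delta\neq0$. Hence $A_0g_k$ and $V_lg_k$ are $O(\varrho^{-3})$, and their squared norms are at most
\begin{equation}
C\int_\delta^\infty\varrho^{-6}\,\varrho\,d\varrho\le C\delta^{-4}.
\end{equation}
Furthermore, $V_kg_0=O(\delta^{-1}\epsilon^{-2})$ on a set of volume $O(\delta^2\epsilon)$, so that $\|V_kg_0\|^2=O(\epsilon^{-3})$. Altogether ${\cal N}(g)\le C\delta^{-2}$. Since $0\le w\le1$, Eq.~(\ref{flow}) yields
\begin{equation}
\langle wP_0\rangle\le C\theta+C\sqrt\lambda\,(\theta\epsilon)^{-2}.
\end{equation}
Choosing first $\theta$ and then $\lambda_0$ small enough, we obtain Eq.~(\ref{goal2}) with $\alpha=2$. This completes the proof of the theorem.

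Restoring the units, the three-body merging time is
\begin{equation}
\tau_m\sim\frac{\tau}{(na^2)^2}.
\end{equation}
If we accept the scaling hypotheses of \cite{Carnevale,SC,SCS}, Eq.~(\ref{xi}) gives
\begin{equation}
\xi=\frac23 .
\end{equation}
This value is close to the measured exponents, and coincides with the one obtained on different grounds in \cite{Dritschel}. Three-body processes still dominate the two-body ones, for which $\xi=1/2$.

The three-vortex simulations of \cite{SCS} give $\alpha\approx1.8$ for the larger values of $r_c$, and $\alpha\approx1$ for the smallest. The theorem excludes $\alpha=1$ for every background of the form (\ref{model}). A likely explanation of the difference, which we have not tested, is the uniform strain used in these simulations (inside a periodic box, according to \cite{SC}). Such a strain does not derive from a periodic stream function. It acts coherently along the whole path of a fast dipole and changes $\ln\varrho$ at a rate of order one, which removes the barrier of Eq.~(\ref{costD}).

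\section{Conclusion}

We have proved matching upper and lower bounds on the merging time of two and three vortices in a periodic random flow, together with an exponential limit law. For three vortices, the rate is set by the formation of small dipoles and not by their collisions. The mean-field law $\tau_m\sim r_c^{-2}$ is replaced by $\tau_m\sim r_c^{-4}$, and the associated decay exponent by $\xi=2/3$.

The theorem concerns the effective model. The passage to $\xi$ relies on the usual scaling hypotheses, which we have not proved. We have not computed the prefactor of $\tau_m$, and the upper bound on $T$ holds in distribution, while the lower bound also holds for its mean. The equality of the strengths matters, since triples with $\gamma_1\gamma_2+\gamma_1\gamma_3+\gamma_2\gamma_3=0$ can collapse without any background \cite{Aref,GS} and may open a faster route in a polydisperse gas \cite{DZ}. Nor does the theorem cover geostrophic turbulence, or the simulations with up to 80 vortices of \cite{SC}, which gave $\xi\approx1$. It would be useful to know whether the dipole barrier survives when the number of tagged vortices is increased.

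\appendix

\section{The backward equation}\label{appA}

We first prove the spanning property. The function $p_{\bf a}=2-\cos(x-a_x)-\cos(y-a_y)$ is positive except at ${\bf a}$, where it vanishes together with its gradient. Trigonometric polynomials of degree at most one in each of $x$ and $y$ realize any second-order Taylor polynomial at a given point. Multiplying them by $p_{\bf a}p_{\bf b}$, we obtain stream functions of degree at most three in each variable, with no velocity at ${\bf a}$ and ${\bf b}$ and with arbitrary first and second derivatives at a third point. A sum of three such functions has the required property.

Since $[\partial_{\eta_k},A]=V_k$, the operator $L$ satisfies H\"ormander's bracket condition wherever the positions are distinct. We use two consequences \cite{Hormander}. A distribution $v$ is smooth wherever $(L-U)v$ is smooth, for any smooth function $U$. Moreover, a Sobolev norm of $v$ of some positive order on a compact set is bounded by the $L^2$ norms of $v$ and $Lv$ on a neighborhood of that set.

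To deal with collisions, we follow the idea of \cite{DP}. Let $\kappa_\sigma=\prod_{i<j}\kappa(r_{ij}/\sigma)$, where $\kappa$ is a smooth step equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. The singular part of the mutual velocity of a pair does not change its distance, so that
\[
|Ar_{ij}|\le C\Big[1+|\eta|+\sum_{l\ne i,j}(r_{il}^{-1}+r_{jl}^{-1})\Big].
\]
Integrating over $r_{ij}\le2\sigma$, we find
\begin{equation}\label{cut}
\langle(1+|\eta|^2)\,|A\kappa_\sigma|\rangle=O(\sigma).
\end{equation}
For each path of the noise, the vortex motion preserves volume. The volume of initial positions that go from $\kappa_\sigma=1$ to $\kappa_\sigma=0$ in a given time is therefore at most the integral of $|A\kappa_\sigma|$ over space and time, which tends to zero. Hence the motion exists for all times for almost every initial state, and the equilibrium state is stationary.

Let now $U\ge0$ be a smooth function of the positions, positive exactly when $r_{12}<\epsilon$. For $\beta>0$, we define
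\begin{equation}
w_\beta=\lambda\int_0^\infty e^{-\lambda t}\;\mathbb E\exp\Big(-\beta\int_0^tU\,dt'\Big)\,dt .
\end{equation}
Then $0\le w_\beta\le1$, and $w_\beta\to w$ as $\beta\to\infty$. By the Feynman-Kac formula,
\begin{equation}\label{FK}
Lw_\beta=\lambda(w_\beta-1)+\beta Uw_\beta
\end{equation}
in the sense of distributions, so that $w_\beta$ has a smooth version. Testing this equation against $\phi$ and letting $\beta\to\infty$ gives Eq.~(\ref{w2}).

Equation (\ref{FK}) implies $L(w_\beta^2)\ge2|\nabla_\eta w_\beta|^2-2\lambda(1-w_\beta)$. We average this inequality against $\kappa_\sigma$ times a cutoff at large $|\eta|$, and then remove both cutoffs. The left-hand side tends to zero by Eq.~(\ref{cut}), and we are left with $\|\nabla_\eta w_\beta\|^2\le\lambda\langle1-w_\beta\rangle$. The Gaussian Poincar\'e inequality $\|v-\bar v\|\le\|\nabla_\eta v\|$ then gives Eq.~(\ref{w1}), first for $w_\beta$ and then for $w$.

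Lastly, we test Eq.~(\ref{FK}) against $(1+|\eta|^2)\kappa_\sigma$ and let $\sigma\to0$. Since $S|\eta|^2$ has zero average over $\eta$, we obtain for $\lambda\le1$
\[
\langle\beta Uw_\beta(1+|\eta|^2)\rangle=\lambda\langle(1-w_\beta)(1+|\eta|^2)\rangle
+\langle(w_\beta-\bar w_\beta)\,S|\eta|^2\rangle\le C\sqrt\lambda .
\]
As $|g|\le C(1+|\eta|^2)\max_k\sup|g_k|$, testing Eq.~(\ref{FK}) against $g$ and letting $\beta\to\infty$ proves Eq.~(\ref{w3}).

\section{The exponential law}\label{appB}

We first show that
\begin{equation}\label{const}
\big\langle\,|w-\langle w\rangle|\,\big\rangle\to0\qquad\text{whenever }\epsilon\to0\text{ and }\lambda\to0 .
\end{equation}
On any compact set of states with distinct positions, Eq.~(\ref{w2}) gives $Lw=\lambda(w-1)$ for small $\epsilon$. By H\"ormander's estimate and the bound $0\le w\le1$, every sequence of such functions has a subsequence converging in $L^1$. The limit $w_*$ satisfies $Lw_*=0$, and it does not depend on $\eta$ by Eq.~(\ref{w1}). Thus $A_0w_*+\sum_k\eta_kV_kw_*=0$ for all $\eta$, and every $V_kw_*$ vanishes. The $V_k$ span the tangent space, and the set of distinct positions is connected, so that $w_*$ is constant. This proves Eq.~(\ref{const}).

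Equations (\ref{goal2},\ref{const}) give $\langle w\rangle<1/2$ for $\lambda=\lambda_0\epsilon^{2\alpha}$ and small $\epsilon$. Equation (\ref{goal1}) gives $\langle w\rangle>1/2$ when $\lambda$ is a large enough multiple of $\epsilon^{2\alpha}$. Since $\langle w\rangle$ is continuous and increasing in $\lambda$, the time $\tau_m$ is well defined and obeys Eq.~(\ref{main}). Equation (\ref{early}) follows from Eq.~(\ref{goal1}) with $\lambda=1/t$, because the indicator of $T\le t$ is at most $e^{1-T/t}$.

Let ${\cal R}_\lambda v=\mathbb E\int_0^Te^{-\lambda t}v\,dt$, where $v$ is evaluated along the trajectory. We now write $w^\lambda=\lambda{\cal R}_\lambda1$ for $w$. By stationarity, $\lambda{\cal R}_\lambda$ is a contraction of $L^1$. The resolvent identity gives
\begin{equation}
\lambda'w^\lambda-\lambda w^{\lambda'}=(\lambda'-\lambda)\,\lambda{\cal R}_\lambda w^{\lambda'} .
\end{equation}
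We take $\lambda'=1/\tau_m$ and $\lambda=z/\tau_m$, with $z>0$ fixed. By Eq.~(\ref{const}), $w^{\lambda'}\to1/2$ in $L^1$, and hence
\[
w^\lambda-z/2=(1-z)\,w^\lambda/2+o(1).
\]
Therefore $w^\lambda\to z/(1+z)$ in $L^1$. As $w^\lambda$ is bounded, $\mathbb E\,e^{-zT/\tau_m}\to1/(1+z)$ for every initial density, which is the exponential law. Fatou's lemma also gives $\liminf\mathbb E\,T/\tau_m\ge1$.

\section{The invariant of a like-sign pair near the third vortex}\label{appC}

We prove Eq.~(\ref{W}) for small $r$ and $Y>2r$. Note that ${\bf y}_{1,2}={\bf Y}\pm{\bf r}/2$. Let $\chi_0(Y)$ be a smooth cutoff equal to 1 for $Y\le1$ and to 0 for $Y\ge2$. With the notation of Eq.~(\ref{green}), we define
\begin{equation}
W=H-\Lambda,\qquad
\Lambda=-2G({\bf Y})+2\chi_0(Y)\,\big[{\cal G}(Y^2)-{\cal G}(Y^2-r^2/4)\big].
\end{equation}
Then $W=G({\bf r})+Q$, and Taylor's formula gives
\begin{equation}
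|Q|+r|\nabla_{\bf r}Q|+Y|\nabla_{\bf Y}Q|\le Cr^2/Y^2 .
\end{equation}
Since $V_k{\bf r}=O(r)$ and $V_k{\bf Y}=O(Y)$, we have $V_kQ=O(r^2/Y^2)$. This proves the first and third relations in Eq.~(\ref{W}).

The part of $A_0$ that describes the mutual advection of vortices 1 and 2 maps $\Phi_k^{(2)}$ to $-V_kG({\bf r})$, by Eq.~(\ref{ident}). The remaining part moves the midpoint of the pair at a rate $O(1/Y)$, and ${\bf r}$ at a rate $O(r/Y^2)$. The corresponding derivatives of $\Phi_k^{(2)}$ are $O(r^2)$ and $O(r)$. This part thus contributes $O(r^2/Y^2)$, which proves the fourth relation.

For the second relation, we use $A_0W=-A_0\Lambda$ and $A_0{\bf Y}=[{\bf K}({\bf y}_1)+{\bf K}({\bf y}_2)]/2$. When $Y\ge1$, we have $A_0G({\bf Y})=O(r^2)$, because $\nabla G\cdot{\bf K}=0$. The other term of $\Lambda$ is $r^2$ times a smooth function of $({\bf Y},r^2)$, and $A_0r^2=O(r^2)$. Hence $A_0\Lambda=O(r^2)$ in this region.

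When $Y\le1$, we have $\Lambda=-2{\cal G}({\bf y}_1\cdot{\bf y}_2)-2G_4({\bf Y})$, and Eq.~(\ref{impulse}) gives
\begin{equation}
A_0\Lambda=-2{\cal G}'(Y^2-r^2/4)\,[h({\bf y}_1)+h({\bf y}_2)-h({\bf r})]
-\nabla G_4({\bf Y})\cdot[{\bf K}({\bf y}_1)+{\bf K}({\bf y}_2)].
\end{equation}
This expression is even in ${\bf r}$, and at ${\bf r}=0$ it equals $-2\nabla G\cdot{\bf K}=0$. The factors ${\cal G}'$, $h$, $\nabla G_4$, and ${\bf K}$ are respectively of order $Y^{-2}$, $Y^4$, $Y^3$, and $Y^{-1}$, and each derivative in ${\bf r}$ costs at most a factor $C/Y$. The second derivatives in ${\bf r}$ are therefore uniformly bounded, and again $A_0\Lambda=O(r^2)$.

\end{document}
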